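\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notn}[equation]{Notation}
\newtheorem{convention}[equation]{Convention}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Talg}{\mathsf{T}\text{-}\mathsf{Alg}}
\newcommand{\Talgs}{\mathsf{T}\text{-}\mathsf{Alg}_{\mathsf{s}}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\Map}{Map}
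\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\ob}{ob}
\newcommand{\cn}{\colon}
\newcommand{\zzto}{\rightsquigarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\artpart}[1]{\par\bigskip\begin{center}{\large\bfseries #1}\end{center}\nopagebreak}

\title{A short proof of pseudomorphism coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the Gurski--Johnson coherence theorem for pseudomorphisms of algebras over a 2-monad. The proof rests on an explicit formula for strictifying a pseudomorphism out of a free algebra, and on one extension lemma that produces both equivalences in the theorem. Two of the four original hypotheses are not needed. No earlier result on pseudomorphism classifiers is assumed.
\end{abstract}

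\maketitle

\section{Introduction}

Gurski and Johnson \cite{GJ25} prove that, for a large class of 2-monads $\T$, coherence questions about pseudomorphisms can be answered in free $\T$-algebras. For a plain, symmetric, or braided strong monoidal functor, their theorem says that a formal diagram commutes if it does so after the constraints of the functor are replaced by identities. This note proves their general theorem directly from the pseudomorphism axioms. The following special case shows the method.

\begin{example}\label{ex:main}
Let $\T$ be the 2-monad for strict monoidal categories and let $C$ be a set, so that $\T C$ consists of words in $C$. Let $U$ be the strict monoidal category freely generated by a strong monoidal functor $g\cn \T C\to U$. The constraints of $g$ are isomorphisms
\begin{equation}\label{eq:words}
  g(c_1)\cdots g(c_n)\xrightarrow{\ \cong\ } g(c_1\cdots c_n).
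\end{equation}
The left side is a \emph{strict} monoidal functor of the word. By freeness it equals $eg$ for a strict monoidal $e\cn U\to U$, and this $e$ sends the constraints of $g$ to identities.

Now form the monoidal category $L$ of triples $(b,\,b',\,e(b)\cong b')$. The isomorphisms \eqref{eq:words} define a strong monoidal functor $\T C\to L$. Freeness extends it to a strict one $U\to L$, and this amounts to an isomorphism $e\cong 1_U$. So $e$ is faithful, and equality of parallel morphisms can be tested after erasing the constraints.
\end{example}

\subsection*{General overview}
Let $\T$ be a 2-monad on a 2-category $\K$. The universal pseudomorphism for a 1-cell $\phi\cn C\to C'$, when it exists, comes with a strict comparison morphism:
\[
  \T C\overset{\wt\phi}{\zzto}\T(C',\phi)\xrightarrow{\ \Delta\ }\T C'.
\]
The goals are to show that $\Delta$ is an equivalence, and that the $\wt\phi$ exist exactly when $\T$ has a pseudomorphism classifier. Two ingredients do the work, and each is used twice.
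\begin{itemize}
\item The general form of \eqref{eq:words} is the 2-cell $\Gamma_g=g_\bullet*\T\eta$. It satisfies two equations (Lemma~\ref{lem:Gamma}). Read one way, they say that $g$ is isomorphic to a strict morphism. Read another way, they are the axioms needed to descend $g$ along a structure map $\T X\to X$.
\item The general form of the argument with $L$ is Lemma~\ref{lem:extend}. It shows that $\Delta$ is an equivalence, and also that the unit of a classifier is one. It needs only a 1-dimensional universal property of $U$, so all the existence questions become questions about set-valued functors.
\end{itemize}

\subsection*{Main applications}
We write $\Talg$ and $\Talgs$ for the 2-categories of $\T$-algebras with pseudomorphisms and with strict morphisms. The other terms are defined in Sections~\ref{sec:monads}, \ref{sec:universal}, and~\ref{sec:finitary}. The next two statements contain \cite[Theorems~1.5 and~1.7]{GJ25} and are proved in Section~\ref{sec:finitary}.

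\begin{thm}[Finitary Pseudomorphism Coherence]\label{thm:finitary}
Every finitary 2-monad $\T$ on a complete and cocomplete 2-category admits universal pseudomorphisms, and each $\Delta\cn\T(C',\phi)\to\T C'$ is part of an adjoint surjective equivalence in $\Talgs$.
\end{thm}

\begin{thm}[Diagrammatic Coherence]\label{thm:diagrams}
Let $\T$ be a finitary 2-monad on $\Cat$, such as the one for plain, symmetric, or braided monoidal categories. A formal diagram for a $\T$-algebra pseudomorphism commutes whenever its dissolution commutes.
\end{thm}

\subsection*{Main technical result}
The following is \cite[Theorem~1.9]{GJ25}, with fewer hypotheses.

\begin{thm}[Pseudomorphism Coherence]\label{thm:main}
Let $\T$ be a 2-monad on $\K$, and assume that
\begin{enumerate}
\item[(1)] every 1-cell of $\K$ has a pseudolimit, and
\item[(2)] the underlying ordinary category of $\Talgs$ has pushouts.
\end{enumerate}
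Then each of the following conditions implies the other.
\begin{enumerate}
\item[(A)] There is a pseudomorphism classifier $\Q$ for $\T$, with unit $\zeta$ and counit $\delta$.
\item[(B)] There is a universal pseudomorphism $\wt\phi$ for every 1-cell $\phi$ of $\K$.
\end{enumerate}
When these hold, so do the following.
\begin{enumerate}
\item[(C)] For every algebra $X$, the pair $(\zeta_X,\delta_X)$ extends to an adjoint surjective equivalence in $\Talg$.
\item[(D)] For every $\phi\cn C\to C'$, the comparison $\Delta\cn\T(C',\phi)\to\T C'$ is part of an adjoint surjective equivalence in $\Talgs$.
\end{enumerate}
\end{thm}

\begin{proof}
The proof passes through one further condition (see Notation~\ref{notn:functors}).
\begin{enumerate}
\item[(R)] For every algebra $X$, the set of pseudomorphisms $X\zzto Y$ is a representable functor of $Y$ with respect to strict morphisms.
\end{enumerate}
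It is assembled from three results.
\begin{description}
\item[Theorem~\ref{thm:Delta}] Under (1), condition (B) implies (D).
\item[Theorem~\ref{thm:delta}] Under (1), condition (A) is equivalent to (R) and implies (C).
\item[Theorem~\ref{thm:pushouts}] Under (2), condition (R) is equivalent to (B).\qedhere
\end{description}
\end{proof}

The statement in \cite{GJ25} also assumes cotensors in $\K$ by the free arrow and by the free isomorphism, and certain reflexive coequalizers in $\Talgs$. The first kind of cotensor is never used here. The second is the pseudolimit of an identity, and the coequalizer of a reflexive pair is its pushout.

\subsection*{Relation to literature}
The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{GJ25}. It starts from the theorem of Blackwell, Kelly, and Power that gives (C) \cite[Theorem~4.2]{BKP89}. From this it builds a strict adjoint equivalence $\T C\simeq\Q\T C$, uses that to strictify pseudomorphisms out of $\T C$, and then obtains (B) and (D) \cite[Sections~5--8]{GJ25}. Lemma~\ref{lem:Gamma} takes the place of the route through $\Q\T C$, so (D) no longer depends on a classifier. For the implication from (B) to (A), the original proof develops split coequalizers in $\Talg$, constructs $\Q$ with its unit and counit, and enriches the adjunction by means of cotensors \cite[Sections~3 and~9]{GJ25}. Here the pseudomorphism axioms needed for descent are already supplied by Lemma~\ref{lem:Gamma}, and the enrichment follows from the extension lemma. The finitary case in \cite{GJ25} also invokes the existence of classifiers \cite[Theorem~3.13]{BKP89}, which we do not assume.

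The individual ingredients have precedents.
\begin{itemize}
\item The two colimits in Theorem~\ref{thm:pushouts} are those of \cite[Sections~7 and~9]{GJ25}, and Lemma~\ref{lem:descent} is a consequence of the results in \cite[Section~3]{GJ25}. Extending an isomorphism across the universal property of $\wt\phi$ is the last step of \cite[Section~8]{GJ25}, whose approach builds on Joyal and Street \cite[Theorem~1.7]{JS93} and on \cite[Theorem~2.21 and Lemma~2.22]{Gur13}.
\item Lemma~\ref{lem:lift} is part of the limit theory in \cite[Section~2]{BKP89}; we include a proof. Lemma~\ref{lem:extend} adapts the pseudolimit argument of \cite[Theorem~4.2]{BKP89}. Other adaptations of that argument are due to Lack and Shulman \cite[Lemma~2.5]{LS12} and Bourke \cite[Theorem~3.1]{Bou25}.
\item The 2-cell $\Gamma_g$ is standard in the construction of the free pseudoalgebra biadjunction. For the approach to strictification through flexibility, see \cite[Section~4]{BKP89} and \cite[Proposition~4.13]{Lac07}.
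\item Proposition~\ref{prop:finitary} is a set-valued version of Lack's construction of classifiers as codescent objects \cite{Lac02}.
\end{itemize}
The contribution of this note is the shorter argument obtained by combining them.

\subsection*{Outline}
Part~I fixes notation and recalls pseudolimits. Part~II proves the three results that make up Theorem~\ref{thm:main}, using from outside only the Yoneda lemma and elementary facts about 2-adjunctions. Part~III treats finitary 2-monads and formal diagrams. It quotes one further fact, the cocompleteness of the algebras for an ordinary finitary monad.

\artpart{Part I: Background}

\section{2-monads}\label{sec:monads}

\begin{convention}
Throughout, $(\T,\mu,\eta)$ is a 2-monad on a 2-category $\K$. Juxtaposition denotes composition of 1-cells, $*$ denotes whiskering, and $\circ$ denotes vertical composition of 2-cells. Algebras are strict, and the structure 1-cells of algebras $W,X,Y$ are written $w,x,y$. Thus $x\eta_X=1_X$ and $x\mu_X=x\,\T x$.
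\end{convention}

\begin{defn}
A \emph{pseudomorphism}, or \emph{$\T$-map}, $f\cn X\zzto Y$ is a 1-cell $f\cn X\to Y$ with an invertible 2-cell $f_\bullet\cn y\,\T f\To fx$, its \emph{constraint}, such that
\begin{equation}\label{eq:map}
  f_\bullet*\eta_X=1_f
  \qquad\text{and}\qquad
  f_\bullet*\mu_X=(f_\bullet*\T x)\circ(y*\T f_\bullet).
\end{equation}
It is \emph{strict} if $f_\bullet$ is an identity. Composites have constraints $(f'f)_\bullet=(f'*f_\bullet)\circ(f'_\bullet*\T f)$. An \emph{algebra 2-cell} between $\T$-maps $f,g\cn X\zzto Y$ is a 2-cell $\alpha\cn f\To g$ with
\begin{equation}\label{eq:cell}
  (\alpha*x)\circ f_\bullet=g_\bullet\circ(y*\T\alpha).
\end{equation}
These data form the 2-category $\Talg$. Keeping only the strict maps, with all algebra 2-cells between them, gives $\Talgs$. An equation between $\T$-maps always includes equality of constraints.
\end{defn}

\begin{notn}
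For an algebra $Y$, restriction along $\eta_C$ is an isomorphism of categories
\begin{equation}\label{eq:free}
  \Talgs(\T C,Y)\cong\K(C,Y).
\end{equation}
We write $R^\sharp=y\,\T R$ for the strict map corresponding to $R\cn C\to Y$.
\end{notn}

\begin{defn}
A \emph{pseudomorphism classifier} is a left 2-adjoint $\Q$ to the inclusion $\Talgs\to\Talg$. Its unit $\zeta_X\cn X\zzto\Q X$ and counit $\delta_X\cn\Q X\to X$ satisfy $\delta_X\zeta_X=1_X$.
\end{defn}

\begin{defn}
An \emph{adjoint surjective equivalence} $(s,d,\Theta)$ in a 2-category consists of 1-cells $s\cn X\to U$ and $d\cn U\to X$ with $ds=1_X$, and an invertible 2-cell $\Theta\cn sd\To 1_U$ with $\Theta*s=1_s$. Omitting the last equation gives the notion of \emph{surjective equivalence}.
\end{defn}

\begin{notn}\label{notn:functors}
Let $\A$ be the underlying ordinary category of $\Talgs$. For an object $C$ and algebras $X,Y$, let $\K_0(C,Y)$ be the set of 1-cells $C\to Y$, and let $\Map(X,Y)$ be the set of $\T$-maps $X\zzto Y$. Postcomposition gives functors
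\[
  \K_0(C,-),\ \Map(X,-)\cn\A\to\Set,
\]
with $\Set$ taken in a large enough universe. The first is represented by $\T C$. Condition (R) says that the second is representable for every $X$.
\end{notn}

\begin{rmk}\label{rmk:yoneda}
By the Yoneda lemma, a diagram of representable functors $\A\to\Set$ comes from a diagram in $\A$ of the opposite shape. A colimit of the latter represents the limit of the former.
\end{rmk}

\section{Pseudolimits}\label{sec:pseudolimits}

\begin{defn}\label{defn:pseudolimit}
A \emph{pseudolimit} of a 1-cell $e\cn X\to Y$ in $\K$ is an object $L$ with 1-cells $p\cn L\to X$ and $q\cn L\to Y$ and an invertible 2-cell $\lambda\cn ep\To q$, having the following properties for each object $W$.
\begin{enumerate}
\item[(i)] Given $f\cn W\to X$, $g\cn W\to Y$, and an invertible $\alpha\cn ef\To g$, exactly one $v\cn W\to L$ has $pv=f$, $qv=g$, and $\lambda*v=\alpha$. We write $v=\ang{f,g,\alpha}$.
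\item[(ii)] The functor $\K(W,p)\cn\K(W,L)\to\K(W,X)$ is fully faithful.
\end{enumerate}
Property (ii) is the usual 2-dimensional property. Indeed, since $\lambda$ is invertible, each 2-cell $pv\To pv'$ is compatible with exactly one 2-cell $qv\To qv'$.
\end{defn}

\begin{lem}[{\cite[Section~2]{BKP89}}]\label{lem:lift}
Suppose $e\cn X\zzto Y$ is a $\T$-map whose underlying 1-cell has a pseudolimit $(L,p,q,\lambda)$.
\begin{enumerate}
\item[(a)] There is an algebra structure on $L$ making $p$ and $q$ strict and $\lambda$ an algebra 2-cell.
\item[(b)] Given $\T$-maps $f\cn W\zzto X$ and $g\cn W\zzto Y$ and an invertible algebra 2-cell $\alpha\cn ef\To g$, the 1-cell $v=\ang{f,g,\alpha}$ underlies a $\T$-map with $pv=f$ and $qv=g$ in $\Talg$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), define
\[
  \theta=(y*\T\lambda)\circ(e_\bullet^{-1}*\T p)
  \qquad\text{and}\qquad
  \ell=\ang{x\,\T p,\ y\,\T q,\ \theta}\cn\T L\to L.
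\]
By (i), the algebra axioms for $\ell$ can be checked after applying $p$, $q$, and $\lambda$. For $p$ and $q$ they follow from the axioms for $x$ and $y$. For $\lambda$, the equations \eqref{eq:map} for $e$ and the 2-naturality of $\eta$ and $\mu$ give $\theta*\eta_L=\lambda$ and
\begin{align*}
  \theta*\T\ell
  &=(y*\T\theta)\circ(e_\bullet^{-1}*\T x\,\T^2p)\\
  &=(y\,\T y*\T^2\lambda)\circ\bigl([(y*\T e_\bullet^{-1})\circ(e_\bullet^{-1}*\T x)]*\T^2p\bigr)\\
  &=(y\mu_Y*\T^2\lambda)\circ(e_\bullet^{-1}*\mu_X\T^2p)
  \;=\;\theta*\mu_L.
\end{align*}
By construction $p$ and $q$ are strict, and $\lambda*\ell=\theta$ is equation \eqref{eq:cell} for $\lambda$.

For (b), property (ii) gives a unique invertible $v_\bullet\cn\ell\,\T v\To vw$ with $p*v_\bullet=f_\bullet$. Whiskering with $p$ turns the equations \eqref{eq:map} for $v$ into those for $f$, so they hold by (ii). Thus $v$ is a $\T$-map and $pv=f$. Now $\alpha=\lambda*v$ is an algebra 2-cell from $ef$ to each of $qv$ and $g$. For invertible $\alpha$, equation \eqref{eq:cell} determines the constraint of the target. Hence $qv=g$.
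\end{proof}

\artpart{Part II: Universal pseudomorphisms}

\section{Universal pseudomorphisms as cocones}\label{sec:universal}

This section puts universal pseudomorphisms and the units of a classifier into a common form.

\begin{defn}[{\cite[Section~6]{GJ25}}]\label{defn:universal}
A \emph{universal pseudomorphism} for $\phi\cn C\to C'$ consists of an algebra $\T(C',\phi)$, a $\T$-map $\wt\phi\cn\T C\zzto\T(C',\phi)$, and a 1-cell $\kappa_\phi\cn C'\to\T(C',\phi)$ with $\wt\phi\eta_C=\kappa_\phi\phi$, subject to the following condition. Given a $\T$-map $f\cn X\zzto Y$ and 1-cells $R\cn C\to X$ and $S\cn C'\to Y$ with $fR=S\phi$, there is exactly one pair of strict maps $\ol R\cn\T C\to X$ and $\ol S\cn\T(C',\phi)\to Y$ with
\[
  \ol R\eta_C=R,\qquad \ol S\kappa_\phi=S,\qquad \ol S\wt\phi=f\ol R.
\]
The \emph{comparison} $\Delta\cn\T(C',\phi)\to\T C'$ is the map $\ol S$ for $(f,R,S)=(\T\phi,\eta_C,\eta_{C'})$. Thus
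\begin{equation}\label{eq:Delta}
  \Delta\kappa_\phi=\eta_{C'}\qquad\text{and}\qquad\Delta\wt\phi=\T\phi.
\end{equation}
\end{defn}

\begin{defn}\label{defn:cocone}
Fix an algebra $A$ and 1-cells $a\cn C\to A$ and $\phi\cn C\to C'$. A \emph{cocone} under $(a,\phi)$, with vertex an algebra $Y$, is a pair $(g,S)$ consisting of a $\T$-map $g\cn A\zzto Y$ and a 1-cell $S\cn C'\to Y$ with $ga=S\phi$. A cocone $(g,S)$ with vertex $U$ is \emph{universal} if every cocone equals $(hg,hS)$ for exactly one strict map $h$ out of $U$.
\end{defn}

\begin{example}\label{ex:cocones}
We need two cases.
\begin{enumerate}
\item[(a)] A cocone under $(1_X,1_X)$ is a $\T$-map out of $X$, paired with its underlying 1-cell. So a universal cocone is a representation of $\Map(X,-)$.
\item[(b)] A universal cocone under $(\eta_C,\phi)$ is the same as a universal pseudomorphism for $\phi$. Indeed, the first equation for $(\ol R,\ol S)$ in Definition~\ref{defn:universal} says that $\ol R=R^\sharp$. The other two then say that $\ol S$ carries $(\wt\phi,\kappa_\phi)$ to the cocone $(fR^\sharp,S)$. Every cocone $(g,S)$ has this form, with $f=g$ and $R=\eta_C$.
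\end{enumerate}
\end{example}

\section{Pseudomorphisms out of free algebras}\label{sec:free}

The two lemmas of this section hold for every 2-monad.

\begin{lem}[Strictification]\label{lem:Gamma}
For a $\T$-map $g\cn\T C\zzto Y$, the invertible 2-cell
\[
  \Gamma_g=g_\bullet*\T\eta_C\cn(g\eta_C)^\sharp\To g
\]
satisfies
\begin{equation}\label{eq:Gamma}
  \Gamma_g*\eta_C=1
  \qquad\text{and}\qquad
  \Gamma_g*\mu_C=g_\bullet\circ(y*\T\Gamma_g).
\end{equation}
In particular, $\Gamma_g$ is an algebra 2-cell.
\end{lem}

\begin{proof}
The source of $\Gamma_g$ is $y\,\T g\,\T\eta_C=(g\eta_C)^\sharp$, and its target is $g\mu_C\T\eta_C=g$. The axioms \eqref{eq:map} for $g$ read
\[
  g_\bullet*\eta_{\T C}=1
  \qquad\text{and}\qquad
  g_\bullet*\mu_{\T C}=(g_\bullet*\T\mu_C)\circ(y*\T g_\bullet).
\]
Whisker the first with $\eta_C$ and the second with $\T^2\eta_C$. The result is \eqref{eq:Gamma}, because
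\[
  \eta_{\T C}\,\eta_C=(\T\eta_C)\eta_C,\qquad
  \mu_{\T C}\,\T^2\eta_C=(\T\eta_C)\mu_C,\qquad
  \T\mu_C\,\T^2\eta_C=1.
\]
Since $(g\eta_C)^\sharp$ is strict, the second equation of \eqref{eq:Gamma} is \eqref{eq:cell} for $\Gamma_g$.
\end{proof}

\begin{lem}[Descent]\label{lem:descent}
For algebras $X$ and $Y$, precomposition with the strict maps $x$, $\mu_X$, and $\T x$ gives a pullback of sets, natural in $Y$:
\[
\begin{tikzcd}[column sep=large]
  \Map(X,Y)\arrow[r,"x^*"]\arrow[d,"x^*"'] & \Map(\T X,Y)\arrow[d,"(\T x)^*"]\\
  \Map(\T X,Y)\arrow[r,"\mu_X^*"'] & \Map(\T^2X,Y).
\end{tikzcd}
\]
\end{lem}

\begin{proof}
The square commutes because $x\mu_X=x\,\T x$. Suppose $g\mu_X=g'\,\T x$ in $\Talg$. Precomposing with $\T\eta_X$ shows that $g=g'$, so
\[
  g\mu_X=g\,\T x\qquad\text{and}\qquad g_\bullet*\T\mu_X=g_\bullet*\T^2x.
\]
We need a unique $\T$-map $f$ with $fx=g$ and $f_\bullet*\T x=g_\bullet$. Since $x\eta_X=1$, the only candidate is $f=g\eta_X$ with $f_\bullet=\Gamma_g$. Using $\eta_Xx=(\T x)\eta_{\T X}$, we find
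\begin{align*}
  fx&=g(\T x)\eta_{\T X}=g\mu_X\eta_{\T X}=g,\\
  f_\bullet*\T x&=g_\bullet*\T^2x\,\T\eta_{\T X}=g_\bullet*\T\mu_X\,\T\eta_{\T X}=g_\bullet.
\end{align*}
After these substitutions, the equations \eqref{eq:Gamma} are exactly the axioms \eqref{eq:map} for $f$.
\end{proof}

\section{The equivalences \texorpdfstring{$\Delta$ and $\delta$}{Delta and delta}}\label{sec:equivalences}

The following lemma says that an endomorphism of a universal vertex is isomorphic to the identity as soon as this is so on the generators.

\begin{lem}[Extension]\label{lem:extend}
Suppose $\K$ has pseudolimits of 1-cells, and let $(g,S)$ be a universal cocone under $(a,\phi)$ with vertex $U$. Let $e\cn U\zzto U$ be a $\T$-map and $\alpha\cn eg\To g$ an invertible algebra 2-cell such that
\[
  eS=S\qquad\text{and}\qquad\alpha*a=1.
\]
Then there is an invertible algebra 2-cell $\Theta\cn e\To 1_U$ with $\Theta*S=1_S$.
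\end{lem}

\begin{proof}
Let $(L,p,q,\lambda)$ be the pseudolimit of $e$, with the algebra structure of Lemma~\ref{lem:lift}. Consider the $\T$-map $g'=\ang{g,g,\alpha}\cn A\zzto L$ and the 1-cell $S'=\ang{S,S,1_S}\cn C'\to L$. They form a cocone, since
\[
  g'a=\ang{ga,ga,1}=\ang{S\phi,S\phi,1}=S'\phi.
\]
So there is a strict $h\cn U\to L$ with $hg=g'$ and $hS=S'$. The strict maps $ph$ and $qh$ both carry $(g,S)$ to itself, and therefore $ph=qh=1_U$. Put $\Theta=\lambda*h$. This is an invertible algebra 2-cell from $eph=e$ to $qh=1_U$, and $\Theta*S=\lambda*S'=1_S$.
\end{proof}

\begin{thm}\label{thm:Delta}
Suppose $\K$ has pseudolimits of 1-cells and $\phi\cn C\to C'$ has a universal pseudomorphism. Put $\kappa=\kappa_\phi^\sharp\cn\T C'\to\T(C',\phi)$. Then there is an adjoint surjective equivalence $(\kappa,\Delta,\Theta)$ in $\Talgs$.
\end{thm}

\begin{proof}
By \eqref{eq:Delta} we have $\Delta\kappa\eta_{C'}=\eta_{C'}$, so $\Delta\kappa=1$. Let $e=\kappa\Delta$. Then
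\[
  e\kappa_\phi=\kappa\eta_{C'}=\kappa_\phi
  \qquad\text{and}\qquad
  e\wt\phi=\kappa\,\T\phi=(\kappa_\phi\phi)^\sharp=(\wt\phi\eta_C)^\sharp.
\]
By Lemma~\ref{lem:Gamma} and Example~\ref{ex:cocones}(b), we may apply Lemma~\ref{lem:extend} to the cocone $(\wt\phi,\kappa_\phi)$ with $\alpha=\Gamma_{\wt\phi}$. It gives an invertible algebra 2-cell $\Theta\cn\kappa\Delta\To 1$ with $(\Theta*\kappa)*\eta_{C'}=\Theta*\kappa_\phi=1$. Hence $\Theta*\kappa=1_\kappa$ by \eqref{eq:free}.
\end{proof}

\begin{thm}\label{thm:delta}
Suppose $\K$ has pseudolimits of 1-cells. Then $\T$ has a pseudomorphism classifier if and only if \textup{(R)} holds. For any classifier, each pair $(\zeta_X,\delta_X)$ extends to an adjoint surjective equivalence in $\Talg$.
\end{thm}

\begin{proof}
Let $\zeta_X\cn X\zzto\Q X$ be any representation of $\Map(X,-)$, and let $\delta_X$ be the strict map with $\delta_X\zeta_X=1_X$. The $\T$-map $e=\zeta_X\delta_X$ satisfies $e\zeta_X=\zeta_X$. Apply Lemma~\ref{lem:extend} to the cocone of Example~\ref{ex:cocones}(a), with $\alpha$ the identity. This gives an adjoint surjective equivalence $(\zeta_X,\delta_X,\Theta)$ in $\Talg$.

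The unit of a classifier provides such a representation for each $X$. This proves the last assertion and the necessity of (R).

Conversely, assume (R) and choose representations $\zeta_X$. Consider the composite
\[
  \Talgs(\Q X,Y)\hookrightarrow\Talg(\Q X,Y)\xrightarrow{\ \zeta_X^*\ }\Talg(X,Y),
\]
which is 2-natural in $Y\in\Talgs$. It is bijective on objects by the choice of $\zeta_X$. The first functor is a full inclusion, and the second is an equivalence because $\zeta_X$ is one. So the composite is an isomorphism of categories, and the $\zeta_X$ form the unit of a left 2-adjoint to $\Talgs\to\Talg$.
\end{proof}

\section{Existence via pushouts}\label{sec:pushouts}

\begin{thm}\label{thm:pushouts}
Suppose $\A$ has pushouts. Then \textup{(R)} holds if and only if every 1-cell of $\K$ has a universal pseudomorphism.
\end{thm}

\begin{proof}
By Remark~\ref{rmk:yoneda}, a pullback of representable functors $\A\to\Set$ is representable. By Example~\ref{ex:cocones}(b), a universal pseudomorphism for $\phi\cn C\to C'$ is a representation of the functor of cocones
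\begin{equation}\label{eq:cocones}
  \Map(\T C,-)\times_{\K_0(C,-)}\K_0(C',-),
\end{equation}
where the pullback is formed by restricting along $\eta_C$ and $\phi$. If (R) holds, all three terms are representable, and hence so is \eqref{eq:cocones}.

Conversely, suppose \eqref{eq:cocones} is always representable. Taking $\phi=1_C$ shows that $\Map(\T C,-)$ is representable for every $C$. By Lemma~\ref{lem:descent}, each $\Map(X,-)$ is a pullback of functors of this form.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\artpart{Part III: Applications}

\section{Finitary 2-monads and formal diagrams}\label{sec:finitary}

A monad or 2-monad is \emph{finitary} if it preserves filtered colimits. Completeness and cocompleteness of $\K$ refer to small $\Cat$-weighted limits and colimits. We quote one fact from ordinary category theory: the algebras for a finitary monad on a complete and cocomplete category form a cocomplete category \cite[Proposition~4.3.6]{Bor94}; see also \cite[Section~3]{BKP89}.

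\begin{prop}\label{prop:finitary}
If $\T$ is finitary and $\K$ is complete and cocomplete, then $\A$ is cocomplete and \textup{(R)} holds.
\end{prop}

\begin{proof}
The category $\A$ consists of the algebras for the ordinary monad underlying $\T$, so it is cocomplete. By Remark~\ref{rmk:yoneda}, products and equalizers of representable functors $\A\to\Set$ are representable.

Let $\Iso(C,Y)$ be the set of invertible 2-cells between 1-cells $C\to Y$ in $\K$. The functor $\Iso(C,-)$ is represented by $\T(\II\otimes C)$, where $\II\otimes C$ is the tensor of $C$ with the free isomorphism $\II=\{0\cong1\}$. Now $\Map(X,Y)$ is obtained from the set of pairs
\[
  (f,\theta)\in\K_0(X,Y)\times\Iso(\T X,Y)
\]
by imposing the following four equations in turn:
\begin{align*}
  \operatorname{source}(\theta)&=y\,\T f &&\text{in }\K_0(\T X,Y),\\
  \operatorname{target}(\theta)&=fx &&\text{in }\K_0(\T X,Y),\\
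  \theta*\eta_X&=1_f &&\text{in }\Iso(X,Y),\\
  \theta*\mu_X&=(\theta*\T x)\circ(y*\T\theta) &&\text{in }\Iso(\T^2X,Y).
\end{align*}
The composite in the last line is defined once the first two equations hold. Both sides of each equation are natural in $Y$, because a strict $h\cn Y\to Y'$ satisfies $hy=y'\,\T h$. Thus $\Map(X,-)$ is built from representable functors by one product and four equalizers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finitary}]
Universal pseudomorphisms exist by Proposition~\ref{prop:finitary} and Theorem~\ref{thm:pushouts}. A complete 2-category has pseudolimits of 1-cells, so Theorem~\ref{thm:Delta} applies.
\end{proof}

\begin{defn}[{\cite[Section~10]{GJ25}}]
Let $\T$ be a finitary 2-monad on $\Cat$, let $f\cn X\zzto Y$ be a $\T$-map, and let $\phi\cn\ob X\to\ob Y$ be its object function, regarded as a functor of discrete categories. Taking $R$ and $S$ in Definition~\ref{defn:universal} to be the inclusions of objects gives a strict map
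\[
  \Lambda=\ol S\cn\T(\ob Y,\phi)\to Y.
\]
A functor $D\cn\DD\to Y$ from a small category is a \emph{formal diagram for $f$} if $D=\Lambda\wt D$ for some functor $\wt D$. The associated \emph{dissolution} is $\Delta\wt D\cn\DD\to\T(\ob Y)$. A diagram \emph{commutes} if it takes equal values on parallel morphisms.
\end{defn}

Because $\Delta\wt\phi=\T\phi$ is strict, $\Delta*\wt\phi_\bullet$ is an identity. This is the sense in which dissolution erases constraints.

\begin{proof}[Proof of Theorem~\ref{thm:diagrams}]
By Theorem~\ref{thm:finitary}, the functor $\Delta$ is an equivalence, and so it is faithful. If $\Delta\wt D$ commutes, then $\wt D$ commutes, and therefore so does $D=\Lambda\wt D$.
\end{proof}

\end{document}
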